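# Pseudoscalar and Vector $T_{QQ\bar q\bar q'}$ Laplace Sum Rules beyond the Factorized NLO Approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the complete ${\cal O}(\alpha_s)$ corrections, factorizable and non-factorizable, to the two terms that dominate the Laplace sum rules (LSR) of the $0^-$ and $1^-$ $T_{QQ\bar q\bar q'}$ states ($q,q'\equiv u,d$). These are the perturbative (PT) term and the chirality-odd $d=6$ four-quark condensate. The results are exact in the heavy quark mass. They cover the eight currents of Albuquerque, Narison and Rabetiarivony and their parity partners, including the $T_{cc}(3875)$ current. The main ingredient is a closed form for gluon exchange between a heavy and a massless line with open Dirac indices. We check it against a Ward identity and against published meson and baryon correlators. Expanded near threshold and evaluated at fixed $(\tau,t_c)$, the sum rules give $T_{bb}$ masses of $(12.95\sim13.08)$ GeV for Class H and $(10.32\sim10.40)$ GeV for Class L. In the pole mass scheme, the corrections lower the former by $(0.2\sim0.5)$ GeV and raise the latter by $(0.1\sim0.2)$ GeV.

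## 1. Introduction

Albuquerque, Narison and Rabetiarivony [1] have extracted the masses and couplings of the $0^-$ and $1^-$ $T_{QQ\bar q\bar q'}$ states from QCD sum rules [3]. Their work extends the positive-parity study of Ref. [2] and the lowest order (LO) analysis of Ref. [4]. They find heavy (Class H) and light (Class L) solutions. Their next-to-leading order (NLO) term is an estimate: it contains only factorized PT diagrams, and the four-quark condensate is kept at LO.

Complete NLO PT terms are known for light tetraquarks [5], singly and doubly heavy baryons [6,7], fully heavy tetraquarks [8] and the hidden-charm $Z_{c(s)}$ [9]. We know of no such result for $QQ\bar q\bar q'$ currents. Nor do we know of an NLO four-quark condensate coefficient for any heavy tetraquark.

We derive both here. The assembly of a correlator from two-line "dipropagators" in position space follows Refs. [5,10]. The heavy-light diagram was reduced to master integrals by computer algebra in Ref. [6]. We instead solve Maxwell's equations for the field of the light line, which turns this diagram into a product of one-loop functions. This step is related to the Yukawa star-triangle relation (see e.g. [11]).

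## 2. The Laplace sum rules

Let $\rho(s)$ be the spectral function of the current, or its spin-one part for a vector current. With the normalization of Ref. [1]:

$$
{\cal L}_n=\int_{4m^2}^{t_c}ds\,s^ne^{-s\tau}\rho(s),\qquad M^2=\frac{{\cal L}_1}{{\cal L}_0},\qquad 2f^2M^8e^{-M^2\tau}={\cal L}_0 .\tag{1}
$$

Here $m$ is the pole mass and the light quarks are massless. We set $a\equiv\alpha_s/4\pi$ and $L\equiv\ln(\mu^2/m^2)$. The running mass can be introduced through $m=\overline m(\mu)[1+a(4L+16/3)]$.

We calculate $\rho=\rho_{PT}+\rho_6$. The term $\rho_6\propto\langle\bar uu\rangle\langle\bar dd\rangle$ comes from the diagrams in which both light lines are cut, and it is the part of the $d=6$ contribution that distinguishes parity partners. Chirality-even $\alpha_s\langle\bar qq\rangle^2$ terms are omitted, as in Ref. [1].

## 3. The interpolating operators

The currents $(Q^TC\Gamma_QQ)(\bar q\,\Gamma_qC\bar q'^T)$ of Refs. [1,4] are listed in Table 1.

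| $J^P$ | Current | $\Gamma_Q$ | $\Gamma_q$ | $QQ$ colour | Flavour | $N$ | $\zeta$ |
|---|---|---|---|---|---|---|---|
| $0^-$ | ${\cal O}_T^{0^-}$ | $\gamma_\mu$ | $\gamma_\mu\gamma_5$ | $\bar3$ | $\bar u\bar d$ | 768 | $-$ |
| | $\eta_1$ | $1$ | $\gamma_5$ | $6$ | $\bar d\bar d$ | 1536 | $+$ |
| | $\eta_2$ | $\gamma_5$ | $1$ | $6$ | $\bar d\bar d$ | 1536 | $-$ |
| | $\eta_5$ | $\gamma_\mu\gamma_5$ | $\gamma_\mu$ | $6$ | $\bar u\bar d$ | 768 | $+$ |
| $1^-$ | ${\cal O}_T^{1^-}$ | $\gamma_\mu$ | $1$ | $\bar3$ | $\bar u\bar d$ | 768 | $-$ |
| | $\eta_1$ | $\gamma_\mu\gamma_5$ | $\gamma_5$ | $6$ | $\bar d\bar d$ | 1536 | $+$ |
| | $\eta_2$ | $\gamma_5$ | $\gamma_\mu\gamma_5$ | $6$ | $\bar d\bar d$ | 1536 | $-$ |
| | $\eta_6$ | $1$ | $\gamma_\mu$ | $6$ | $\bar u\bar d$ | 768 | $+$ |

*Table 1: $N$ collects the colour, Wick and Dirac trace factors. The sign $\zeta$ multiplies $\rho_6$.*

By isospin, each $\bar d\bar d$ current is equivalent to an $I=1$ $\bar u\bar d$ one. The substitution $d\to\gamma_5d$ gives the parity partner, and only flips $\zeta$. In particular, ${\cal O}_T^{1^-}$ becomes the $1^+$ current used for the $T_{cc}(3875)$ in Ref. [2].

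## 4. Colour structure and renormalization

### • Colour dipoles

We treat the antiquarks as charge-conjugate fields, so that four lines run from $0$ to $x$. At ${\cal O}(\alpha_s)$, a gluon either returns to its own line or joins two lines $i,j$. In the second case it carries the factor $c_{ij}=-\langle T_i\cdot T_j\rangle$. The Casimir operators give

$$
(c_d,c_x)=\left(\tfrac23,\tfrac13\right)\ \text{for }\bar3_c3_c,\qquad (c_d,c_x)=\left(-\tfrac13,\tfrac56\right)\ \text{for }6_c\bar6_c .\tag{2}
$$

Here $c_d$ belongs to the $QQ$ and $\bar q\bar q'$ pairs, and $c_x$ to each of the four heavy-light pairs.

Colour conservation gives $C_F=\sum_{j\ne i}c_{ij}$, so the self-energies can be shared among the pairs, as is usual in dipole methods [13]. The complete correction is then

$$
a\sum_{i<j}c_{ij}\,{\cal D}_{ij}\otimes(\text{two free lines}).\tag{3}
$$

The dipole ${\cal D}_{ij}$ is the exchange diagram plus the two self-energies, with unit colour factor. A convolution of two colour-singlet bilinears amounts to replacing Eq. (2) by $4/3$ for two disjoint pairs and by zero for the others.

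### • Scheme

We work in Euclidean space, in Feynman gauge, with $4-2\epsilon$ dimensions. Antisymmetrized products of Dirac matrices are written $\gamma_{\alpha\beta\ldots}$, and $\hat p\equiv\gamma\cdot p$.

The currents and the four-quark operators are renormalized in the Kränkl–Manashov $\overline{MS}$ scheme [12]. Poles are subtracted with open spinor indices, in the basis $1\otimes1$ and $\Omega\equiv\gamma_{\alpha\beta}\otimes\gamma_{\alpha\beta}$. The indices are then contracted in four dimensions. The counterterms, including operator mixing, have the pair structure of Eq. (3), so each dipole is renormalized separately.

On a bilinear of rank $n$, $\Omega=(4-2\epsilon-2n)^2-(4-2\epsilon)$, and the pole of a dipole is $\Omega/2\epsilon$. A bilinear correlator therefore exceeds its conventional $\overline{MS}$ value by

$$
7\ \ (\text{scalar, pseudoscalar}),\qquad 3\ \ (\text{vector, axial}),\tag{4}
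$$

in units of $a\,c_{ij}\times$LO.

### • Notation

$D_t(x)$ is the scalar propagator with squared mass $t$, and $D\equiv D_0$. The quark propagators are $S=(m-\hat\partial)D_{m^2}$ and $S_0=-\hat\partial D$. We define

$$
k=\frac1{16\pi^2},\qquad \ell(x)=\ln\frac{x^2\mu^2e^{2\gamma_E}}4,\qquad e_\mu=\frac{x_\mu}{|x|},
$$

and, with $w=p^2/m^2$,

$$
P=\frac1{1+w},\quad g=\ln(1+w),\quad I_1=\frac{w-g}{w^2},\quad I_2=\frac{1-2I_1}{2w},\quad b=L+2-g-I_1 .
$$

For a function $X(w)$, the Fourier transforms of $-i\hat pX/m^2$ and $X/m$ are written $\hat e\,(X)_q$ and $(X)_m$. A heavy line is a pair $X=\hat eX_q+X_m$. The free line has $S_q=S_m=P$, and for the massless line $S_{0q}=1/(2\pi^2|x|^3)$.

Spectral representations are abbreviated as

$$
\{c;F\}\equiv cP+\int_0^1\frac{dz}{1-z}\left[\frac{F(z)}{1+wz}-F(1)P\right],\qquad \xi\equiv\ln\frac{1-z}z .\tag{5}
$$

For $X=\{c;F\}$ one has $F=\frac{1-z}{\pi z}{\rm Im}X(-1/z-i0)$, and $(1+w)X\simeq c+F(1)g$ near $w=-1$.

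## 5. The perturbative dipoles

### • The field of the light line

Put $u=x-y$. The heavy line carries the current $J_\mu(y)=S(u)\gamma_\mu S(y)$, which obeys $\partial\cdot J=S(x)[\delta(y)-\delta(u)]$. If $J^0$ is its massless analogue, the exchange diagram is $k^{-1}\int_y(D*J^0_\mu)\otimes J_\mu$.

Let $n_\mu=y_\mu/y^2+u_\mu/u^2$, so that $n^2=x^2/(u^2y^2)$. The identity $\hat x\hat u\gamma_\mu\hat y=u^2\hat y\hat n\gamma_\mu\hat y$ splits the light current into a charge part and a spin part:

$$
J^0_\mu=S_0(x)(j_\mu+j^s_\mu),\qquad j_\mu=\frac{D(y)\partial_\mu D(u)-D(u)\partial_\mu D(y)}{D(x)} .
$$

In four dimensions,

$$
j_\mu=8k\,n^2n_\mu,\qquad j^s_\mu=8k\,n^2\omega_\mu,\qquad \omega_\mu=\frac{\hat y\,[\hat n,\gamma_\mu]\,\hat y}{2y^2}.
$$

The spin part is conserved. The longitudinal part of $j$ is $j^L_\mu=\partial_\mu[D(u)-D(y)]$.

◊ *Charge part.* The potential $B_\mu=-2k\ln(u^2/x^2)\,\partial_\mu\ell(y)$ has the field strength $G_{\nu\mu}=8k(u_\nu y_\mu-y_\nu u_\mu)/(u^2y^2)$. Differentiating,

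$$
-\partial_\nu G_{\nu\mu}=8k\left[n^2n_\mu-\frac{y_\mu}{y^4}-\frac{u_\mu}{u^4}\right]=j_\mu-j^L_\mu .
$$

This is also the Maxwell equation obeyed by $D*j$.

◊ *Spin part.* Under the conformal map $y'=y/y^2-x/x^2$, one has $n^2dy^2=dy'^2/y'^2$ and $\omega_\mu dy_\mu=\gamma_{\mu\beta}y'_\beta dy'_\mu/y'^2$. The field $\gamma_{\mu\beta}y'_\beta/y'^2$ has no divergence, and $-\partial'^2$ multiplies it by $4/y'^2$. Since Maxwell's equations are conformally covariant, the source of $2k\omega$ is $j^s$.

Both field strengths are ${\cal O}(y^{-2})$ and ${\cal O}(u^{-2})$ at the end points, so they have no contact sources. They also vanish at infinity. Hence

$$
D*j=B+\partial\phi,\qquad D*j^s=2k\omega+\partial\phi' .\tag{6}
$$

The leading singularities of $D*j^s$ and $2k\omega$ coincide, so $\phi'$ is continuous. It enters the diagram only through $\phi'(x)-\phi'(0)$. This difference is a combination of the $\gamma_{\alpha\beta}$ invariant under rotations about $x$, and so it vanishes.

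### • The charge part

We write $J=S(x)j^L+[J-S(x)j^L]$. The first piece contains the divergence:

$$
\int_y(D*j)\cdot j^L=\int_y[D(y)-D(u)]^2=2k\left(\frac1\epsilon+\ell\right).
$$

The second piece is conserved. Its leading end-point singularity is orthogonal to the radial singularity of $D*j$. Its integral therefore converges in four dimensions, and $D*j$ may be replaced by $B$. Two integrals remain.

◊ Averaging over the direction of $u$, with $t=u^2/x^2$,

$$
\int_yB\cdot j^L=-2k\left\{\int_0^1dt\Big[\frac t{1-t}-\frac12\Big]\ln t+\int_1^\infty dt\Big[\frac1{t(t-1)}+\frac1{2t^2}\Big]\ln t\right\}=-4k .
$$

◊ For $y\neq0$, $(\hat\partial\ell)S$ equals $V\equiv(\hat\partial+m)(\ell S)$. The factor $\ln(u^2/x^2)=\ell(u)-\ell(x)$ removes any contact term at $y=0$. The integral is then a convolution:

$$
\int_yB\cdot J=-2k\,[\,SV^2-\ell^2S\,].
$$

Products such as $SV^2$ and $S\Sigma S$ are taken in momentum space, while $\ell$ always multiplies in position space.

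The transform of $e^{\delta\ell}S$ has the components

$$
e^{\delta(L+2\gamma_E)}\frac{\Gamma(1+\delta)\Gamma(\nu+\delta)}{\Gamma(\nu)}\,{}_2F_1(1+\delta,\nu+\delta;\nu;-w),
$$

with $\nu=2$ for the $m$ part and $\nu=3$ for the $q$ part. Its expansion in $\delta$ gives $\ell S$, $\ell^2S$ and $V=L+1-g-i\hat pI_1/m$.

The self-energies add $-(1/\epsilon+\ell)S_0$ on the light line. After on-shell mass subtraction, they add $-S/\epsilon-S\Sigma S$ on the heavy line, where

$$
\Sigma=(i\hat p+m)L+i\hat p\,(1-g-I_1)+m\,[2-4(1+w)g/w].
$$

The poles cancel. The charge part of the dipole is $S_0\otimes W$, with

$$
W=(2\ell^2+\ell+4)S-2SV^2-S\Sigma S .
$$

This combination does not depend on $\mu$. At $\mu=m$ its terms are:

| $X$ | $F_q$ | $F_m$ | $(1+w)X$ near $w=-1$ |
|---|---|---|---|
| $\ell S$ | $-1-z^2$ | $-1-z$ | $-2g$ |
| $\ell^2S$ | $4(1+z^2)\xi+2\ln z-2(1-z)^2$ | $4(1+z)\xi+2\ln z$ | $4g^2+2\pi^2/3$ |
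| $SV^2$ | $2(1+2z^2+z^3)\xi-2(1-z)$ | $2(1+2z+z^3)\xi-2z(1-z)$ | $4g^2$ |
| $S\Sigma S$ | $-1+6z-z^2$ | $2+2z$ | $4g$ |

Adding them gives

$$
\boxed{\begin{gathered}W_q=\{4+\tfrac43\pi^2;\ F_W\},\qquad W_m=\{4+\tfrac43\pi^2;\ F_W-3(1-z)\},\\ F_W=4\ln(1-z)-4z^3\xi-2z-4z^2 .\end{gathered}}\tag{7}
$$

### • The spin part

The field $2kS_0(x)\omega_\mu$ equals $kD(x)\,\gamma_\alpha\gamma_\mu\gamma_\beta\,(\partial_\alpha\ell)(u)\,(\partial_\beta\ell)(y)$ with its component along $\hat x$ removed. The $y$ integral is again a convolution. With the same component removed, it gives

$$
D(x)\ \gamma_\alpha\gamma_\mu\gamma_\beta\otimes H_\alpha\gamma_\mu H_\beta,\qquad H_\beta(x)=S\,\partial_\beta\ell .\tag{8}
$$

The regulator matters only at the end points. Near $y=0$ the regulated field is $S_0(x)\gamma_{\mu\beta}N_\beta(y)$, with $N_\beta=-\partial_\beta(D*D)$, up to terms whose integrals converge. The same holds near $u=0$. Thus $H_\beta$ is defined by the one-loop integral $SN_\beta/k$, whose pole $\gamma_\beta/4\epsilon$ is exactly removed by the $\Omega$ counterterm. Setting $m=1$, Feynman parameters give

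$$
H_\beta(p)=\tfrac14b\,\gamma_\beta-p_\beta\,(iI_1+\hat pI_2).
$$

The tensor product in Eq. (8) then reduces to

$$
\begin{aligned}&\left[\left(\tfrac58b^2-wbI_2+wI_1^2+w^2I_2^2\right)\delta_{\rho\sigma}-(bI_2+2I_1^2)\,p_\rho p_\sigma\right]\gamma_\rho\otimes\gamma_\sigma\\
&+\left[\tfrac1{16}b^2\delta_{\rho\sigma}-\tfrac12bI_2\,p_\rho p_\sigma\right]\gamma_{\alpha\beta\rho}\otimes\gamma_{\alpha\beta\sigma}-\tfrac i2bI_1\,p_\rho\,\gamma_{\alpha\beta\rho}\otimes\gamma_{\alpha\beta},\end{aligned}
$$

plus a multiple of $\hat p\otimes1$, which lies along $\hat x$.

We use $D=\frac12|x|S_{0q}$. Multiplication by $\frac12|x|$ acts as follows:

- $(X)_m\to(-X')_q$ and $(X)_q\to(2X+wX')_m$.
- The part of $X_0\delta_{\rho\sigma}+X_2p_\rho p_\sigma$ transverse to $x$ goes to $(X_2/2-X_0')_q$.

The derivatives needed are $b'=-2I_2$ and $I_1'=2I_2-P$. The transverse part of the second bracket vanishes, so its longitudinal part equals its trace. Taking $x$ along the fourth axis and summing over $i,j=1,2,3$, we obtain

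$$
\boxed{\begin{gathered}{\cal D}_{qQ}=S_0\otimes W+S_{0q}\big[\gamma_i\otimes\gamma_i\,(t_1)_q+\gamma_{ij4}\otimes\gamma_{ij4}\,(t_2)_q+\gamma_{ij4}\otimes\gamma_{ij}\,(t_3)_m\big],\\
t_1=(b-1)P+2I_1^2+2wI_2^2,\quad t_2=\tfrac12bP-wI_2^2,\quad t_3=\tfrac12bP-wI_1I_2 .\end{gathered}}\tag{9}
$$

### • The two other pairs

The limit $m\to0$ of Eq. (9) is

$$
{\cal D}_{qq}=S_0\otimes S_0\left[6+\tfrac12\left(\ell+\tfrac12\right)\Omega\right].
$$

The relative correction is thus $\delta_l=6\ell+9$ for a spin-0 antidiquark ($\Omega=12$) and $\delta_l=6$ for a spin-1 antidiquark ($\Omega=0$).

The $QQ$ dipole is contracted with $C\Gamma_Q$ at both ends. By charge conjugation it is the known equal-mass meson correlator [15,16], shifted by Eq. (4). We call it $h_{QQ}$ and quote it in the Appendix.

## 6. The four-quark condensate dipoles

We apply vacuum saturation to the renormalized operators, with the common violation factor $\varrho$ of Ref. [1]. Each cut line is replaced by $\chi\cdot1$, where $\chi^2=\varrho\langle\bar qq\rangle^2/144$. This is diagonal in colour, so Eq. (3) still holds. Loops involving only the soft legs at one vertex are scaleless. The remaining poles are absorbed by the current and by the four-quark operators.

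◊ *Heavy-light exchange.* A cut line radiates the field $\chi[\gamma_\mu\hat N(y)+\hat N(u)\gamma_\mu]$. Its scalar part is a gradient and contributes $2(1/\epsilon+\ell)\,\chi\otimes S$. The rest contributes $\chi\gamma_{\alpha\beta}\otimes T_{\alpha\beta}$, where $T_{\alpha\beta}$ is the antisymmetric part of $S\gamma_\alpha H_\beta+H_\alpha\gamma_\beta S$.

◊ *Exchange between soft legs at opposite vertices.* This gives

$$
\frac1k\,\gamma_\alpha\gamma_\mu\otimes\gamma_\mu\gamma_\beta\ \partial_\alpha\partial_\beta(D*D*D)=\frac14\gamma_\alpha\gamma_\mu\otimes\gamma_\mu\gamma_\beta\left[\Big(\frac1\epsilon+\ell\Big)\delta_{\alpha\beta}+2e_\alpha e_\beta\right].
$$

After subtraction it equals $\ell-\frac14\ell\,\Omega-\frac12\gamma_{4i}\otimes\gamma_{4i}$. It occurs twice between different lines. On a single line the two matrices multiply and the colour sign is reversed, which gives the self-energy $-(4\ell+\frac32)\chi$.

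The light-light dipole is therefore $\chi^2[-6\ell-3-\frac12\ell\,\Omega-\gamma_{4i}\otimes\gamma_{4i}]$. The operator $\gamma_{4i}\otimes\gamma_{4i}$ equals $3$ on a scalar and $\delta_{\mu\nu}-4e_\mu e_\nu$ on a vector. The relative corrections for spin 0 and spin 1 are

$$
\delta_l'=-12\ell-6,\qquad \delta'_l=-(6\ell+4)\delta_{\mu\nu}+4e_\mu e_\nu .\tag{10}
$$

The heavy-light dipole is $\chi[1\otimes W'+\gamma_{\alpha\beta}\otimes T_{\alpha\beta}]$, with $W'=-(2\ell+\frac32)S-S\Sigma S$. The table of Section 5 gives

$$
W'_q=\{-3L-\tfrac32;\ 3(1-z)^2\},\qquad W'_m=\{-3L-\tfrac32;\ 0\}.\tag{11}
$$

## 7. QCD expressions of the correlators at NLO

When one heavy line is replaced by $X$, the heavy trace is

$$
h[X]=X_qS_q+\theta X_mS_m\qquad\text{or}\qquad h_{\mu\nu}[X]=\delta_{\mu\nu}h[X]-2e_\mu e_\nu X_qS_q .
$$

Here $\theta=+1$ for $\Gamma_Q=\gamma_5,\gamma_\mu$ and $\theta=-1$ for $\Gamma_Q=1,\gamma_\mu\gamma_5$. The light trace is $l=S_{0q}^2$ or $l_{\mu\nu}=S_{0q}^2(\delta_{\mu\nu}-2e_\mu e_\nu)$.

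### • Spin-dependent terms

Summed over the two light lines, the light spin matrices form a Lorentz generator acting on the antidiquark. They give zero if the antidiquark is a scalar. If the heavy diquark is a scalar, its trace is an antisymmetric tensor built from $x$ alone, which also vanishes. The spin parts therefore contribute only to ${\cal O}_T^{0^-}$ and $\eta_5$.

For these two currents, the three structures of Eq. (9) give

$$
S_{0q}^2\left[(6t_1+12t_2)_qS_q+12\theta\,(t_3)_mS_m\right].
$$

This is to be compared with $h_{\mu\nu}[X]\,l_{\mu\nu}=S_{0q}^2(4X_qS_q+2\theta X_mS_m)$.

For the condensate, the light trace leaves $2\gamma_\alpha T_{\alpha\beta}\gamma_\beta=12(b-\frac12)P+12I_1+6i\hat p\,bP$, which is traced with $S(-x)$. This is to be compared with $h_{\mu\mu}[X]=2X_qS_q+4\theta X_mS_m$.

The spin parts thus amount to the shifts $W\to W+U$ and $W'\to W'+U'$, where

$$
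\begin{aligned}
U_q&=3[(b-\tfrac12)P+I_1^2]=\{3L+\tfrac{15}2;\ -3(1-z)(1+z+2z^2+2z^3\xi)\},\\
U_m&=3[bP-I_1+2I_1^2]=\{3L+9;\ -3(1-z)(1+2z+4z^2+4z^3\xi)\},\\
U'_q&=3bP=\{3L+9;\ -3(1-z^2)\},\\
U'_m&=3[(b-\tfrac12)P+I_1]=\{3L+\tfrac{15}2;\ -3(1-z)\}.
\end{aligned}\tag{12}
$$

For the six other currents, $U=U'=0$.

### • Main result

Inserting the dipoles into Eq. (3), we obtain for every current of Table 1 and for any $m$:

$$
\boxed{\begin{aligned}\Pi_{PT}(x)&=N\left\{(1+ac_d\delta_l)\,h[S]+ac_d\,h_{QQ}+4ac_x\,h[W+U]\right\}\cdot l,\\
\Pi_6(x)&=\zeta N\chi^2\left\{(1+ac_d\delta'_l)\cdot h[S]+ac_d\,h_{QQ}+4ac_x\,h[W'+U']\right\}.\end{aligned}}\tag{13}
$$

Lorentz indices are contracted as in the current. In $\Pi_6$, the LO tensor of a spin-1 antidiquark is $\delta_{\mu\nu}$. The spectral functions are written out in the Appendix.

## 8. Checks

◊ **Ward identities.** The heavy-light vector and scalar currents obey $\partial_\mu\langle J_\mu^VJ^S\rangle\propto\overline m\langle J^SJ^S\rangle$. With Eq. (4) and the pole mass conversion, this requires

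$$
W_q+2U_q-W_m-U_m=(3L+6)P .
$$

Equations (7) and (12) give $3g/w+3(b-1)P+3I_1$ for the left side, which equals the right side for all $w$. Also, the vector tensor in Eq. (10) is conserved.

◊ **Massless mesons.** After Eq. (4) is removed, $\delta_l$ gives the familiar scalar and vector factors $1+\frac{17}3\frac{\alpha_s}\pi$ and $1+\frac{\alpha_s}\pi$.

◊ **$\Lambda_Q$ baryon.** The same dipoles give the $\overline{MS}$ correlator $x^{-6}\{S+\frac{\alpha_s}\pi[(\ell+\frac13)S+\frac13W]\}$. It reproduces the high-energy constants $9$ and $71/48$ in $\rho_1^m$ and $\rho_1^q$ of Ref. [6]. It also reproduces their term $24z(1+z)[{\rm Li}_3(z)-\zeta(3)-\frac13{\rm Li}_2(z)\ln z]$ in $\rho_1^m$.

◊ **$\Xi_{QQ}$ baryon.** For the Ioffe current near threshold, with $v^2=1-4m^2/s$, the dipoles give the relative correction

$$
a\left[\frac{35\pi^2}{12v}+\frac{1032}{35}+\frac{16\pi^2}9-24\ln2-16\ln v+4L\right].
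$$

This includes the scheme conversion $-14a/3$ of Ref. [12]. It agrees term by term with the threshold limit in Ref. [7], and tests $W$, $U$ and $h_{QQ}$ together.

◊ **Quark condensate.** In the heavy-light pseudoscalar channel, Section 6 gives $W'_m+2U'_m-\frac72P=(3L+10)P-6g/w$ in conventional $\overline{MS}$. Its Laplace transform, rewritten with the running mass, is Eq. (3.2) of Ref. [14].

◊ **LO.** We recover the $\langle\bar qq\rangle^2$ terms and the leading $s^4$ PT terms of Ref. [1], with two exceptions. Their $\eta_5(0^-)$ expressions are smaller by an overall factor 2, which does not affect the mass. Their $\langle\bar qq\rangle^2$ term for $\eta_2(0^-)$ is printed with an extra factor $2^{-5}$.

## 9. The $T_{bb}$ pseudoscalar and vector states

### • Threshold expansion

We write $\rho_i=\rho_i^{LO}(1+a\delta_i)$ for $i=PT,6$, and set $L_v=\ln(2v^2)$. Expanding the Appendix in $v$ gives

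$$
\delta_i=\frac{d_1}v+d_2+d_3L_v+d_4v+v^2(d_5L_v+d_6)+{\cal O}(v^3).\tag{14}
$$

The coefficients are in Table 2. We leave out $\eta_5$, because its $\rho_6^{LO}$ changes sign at $v^2=1/3$.

| Current | Term | $d_1$ | $d_2$ | $d_3$ | $d_4$ | $d_5$ | $d_6$ |
|---|---|---|---|---|---|---|---|
| ${\cal O}_T^{0^-}$ | PT | 38.59 | $49.07+4L$ | −8 | −8.82 | 2.84 | −20.0 |
| | 6 | 13.16 | $-7.58-4L$ | 8 | 13.16 | 7.11 | −22.3 |
| ${\cal O}_T^{1^-}$ | PT | 38.59 | $60.60+4L$ | −16 | −9.19 | 5.69 | −28.0 |
| | 6 | 13.16 | $-24.49-12L$ | 16 | 13.16 | 7.11 | −14.7 |
| $\eta_2(0^-)$ | PT | −19.30 | $93.58-4L$ | −16 | 4.96 | 9.96 | −36.5 |
| | 6 | −6.58 | $0.91-8L$ | −8 | −6.58 | −3.56 | 12.7 |
| $\eta_2(1^-)$ | PT | −19.30 | $104.68-2L$ | −20 | 5.15 | 9.96 | −39.7 |
| | 6 | −6.58 | $-2.21-10L$ | −4 | −6.58 | −3.56 | 11.6 |
| $\eta_1(0^-)$ | PT | −13.78 | $93.05-4L$ | −16 | 0.81 | 11.50 | −37.0 |
| | 6 | −6.58 | $3.58-8L$ | −8 | −6.58 | −3.56 | 13.8 |
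| $\eta_1(1^-)$ | PT | −13.78 | $98.38-2L$ | −16 | −0.63 | 13.07 | −40.2 |
| | 6 | −6.58 | $8.91-6L$ | −8 | −6.58 | −3.56 | 11.6 |
| $\eta_6(1^-)$ | PT | −13.78 | $104.68-2L$ | −20 | 0.91 | 11.50 | −40.2 |
| | 6 | −6.58 | $-2.21-10L$ | −4 | −6.58 | −3.56 | 15.5 |

*Table 2: Coefficients of Eq. (14).*

The $1/v$ term is the Coulomb interaction of the two heavy quarks, familiar from doubly heavy baryons [17]. It is positive for $\bar3_c$ and negative for $6_c$. No convolution of colour-singlet bilinears gives these coefficients, since it assigns to the $QQ$ pair a colour factor of either $0$ or $4/3$.

### • QCD inputs and analysis

We take $\mu=5.2$ GeV and $\varrho\alpha_s\langle\bar qq\rangle^2=5.8\times10^{-4}$ GeV$^6$ from Ref. [1], ignoring the scheme dependence of the latter. We use $\alpha_s(\mu)=0.21$ and $m=4.60$ GeV, the one-loop pole mass for $\overline m_b(\overline m_b)=4.196$ GeV. Gluon condensates are dropped, as the error budget of Ref. [1] implies that they move these masses by about 10 MeV or less.

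We fix $(\tau,t_c)=(0.07,210)$ for Class H and $(0.14,145)$ for Class L, in (GeV$^{-2}$, GeV$^2$). These points lie inside the stability regions of Ref. [1]. The integrals in Eq. (1) were evaluated by hand quadrature, using the full LO densities and Eq. (14).

In Table 3, $r={\cal L}_0^{6}/{\cal L}_0^{PT}$ at LO, $K_i$ is the NLO/LO ratio of ${\cal L}_0^i$, and $\bar s_i={\cal L}_1^i/{\cal L}_0^i$ at NLO. The mass follows from

$$
M^2=\frac{K_{PT}\,\bar s_{PT}+rK_6\,\bar s_6}{K_{PT}+rK_6}.
$$

| Current | $r$ | $K_{PT}$ | $K_6$ | $\bar s_{PT}$ | $\bar s_6$ | $M^{LO}$ | $M^{NLO}$ | $f^{NLO}$ | $M$ [1] | $f$ [1] |
|---|---|---|---|---|---|---|---|---|---|---|
| **Class H** | | | | | | | | | | |
| ${\cal O}_T^{0^-}$ | −0.210 | 2.53 | 1.34 | 163.8 | 104.6 | 13.44 | **13.08** | **410** | 13.10(28) | 424(108) |
| $\eta_2(0^-)$ | −0.142 | 1.85 | 0.83 | 166.8 | 108.0 | 13.31 | **13.07** | **370** | 13.04(26) | 373(90) |
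| ${\cal O}_T^{1^-}$ | −0.229 | 2.67 | 0.88 | 163.1 | 105.7 | 13.48 | **12.95** | **220** | 13.05(26) | 246(59) |
| $\eta_2(1^-)$ | −0.153 | 2.03 | 0.69 | 166.4 | 109.3 | 13.33 | **13.02** | **360** | 13.13(24) | 361(75) |
| **Class L** | | | | | | | | | | |
| $\eta_1(0^-)$ | 10.6 | 2.02 | 0.89 | 127.8 | 102.0 | 10.20 | **10.32** | **12.3** | 10.41(12) | 14(2) |
| $\eta_1(1^-)$ | 10.0 | 2.09 | 0.98 | 127.9 | 101.9 | 10.20 | **10.32** | **10.5** | 10.41(10) | 12(2) |
| $\eta_6(1^-)$ | 11.0 | 2.24 | 0.70 | 127.6 | 102.6 | 10.19 | **10.40** | **8.7** | 10.47(11) | 11(2) |

*Table 3: $T_{bb}$ masses [GeV] and couplings [keV] at fixed $(\tau,t_c)$. The $\bar s_i$ are in GeV$^2$.*

### • Comparison with Ref. [1]

◊ The complete NLO values agree with the factorized estimates within the errors quoted in Ref. [1]. The separation into two classes persists.

◊ The two terms of the sum rule receive very different corrections. The PT term is multiplied by $1.8\sim2.7$ and the condensate by $0.7\sim1.3$. In Class L, where the condensate dominates, the three currents are degenerate at LO. At NLO the isoscalar $\eta_6$ lies about 80 MeV above the two isovectors, mainly because of the new correction to $\rho_6$.

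◊ The Class L masses stay below the $BB$ and $BB^*$ thresholds at 10.56 and 10.60 GeV. The margin is comparable to the NLO shift, so we do not regard binding as established.

◊ Table 3 gives central values only. Dropping the $v^2$ terms of Eq. (14) changes the masses by about 0.03 GeV or less. The errors of $(0.1\sim0.3)$ GeV found in Ref. [1] should be expected to carry over, and the size of $K_{PT}$ suggests that higher orders matter.

## 10. Summary and Comments

• Equation (13) replaces the factorized estimate by the complete NLO PT term, and adds the NLO correction to the chirality-odd four-quark condensate. It holds for any heavy quark mass, for all currents of Table 1 and for their parity partners.

• For six of the eight currents, the heavy-light PT correction is contained in the single elementary function $F_W$ of Eq. (7). The open-index dipole of Eq. (9) applies to any local multiquark current without derivatives.

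• Our numerical results are limited to seven bottom channels at fixed $(\tau,t_c)$. We have not redone the stability and error analysis. The charm channels require a numerical integration of the Appendix, because $v$ is not small there. Strange quark mass effects and radial excitations are not treated.

## Appendix. Spectral functions

### • The heavy pair

Equation (5) is a superposition of free lines with squared mass $m^2/z$. Let $\lambda_z=\lambda(t,m^2,m^2/z)$ be the Källén function. Set $\Phi_z=\sqrt{\lambda_z}/(16\pi^2t)$ above threshold and zero below. Two-body phase space gives $h=\int dt\,\sigma D_t$ and

$$
h_{\mu\nu}=\int dt\left[\sigma_T\,\delta_{\mu\nu}-\sigma_+\frac{\partial_\mu\partial_\nu}t\right]D_t,\qquad \sigma_+\equiv\sigma_T+\sigma_L .
$$

For $X_i=\{c_i;F_i\}$,

$$
\sigma[X]=\sum_{i=q,m}\left\{c_i\,n_i(1)+\int_0^1\frac{dz}{1-z}\left[\frac{F_i(z)}z\,n_i(z)-F_i(1)\,n_i(1)\right]\right\},
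$$

$$
n_q=\Phi_z\left[\frac{t-m^2-m^2/z}2-\frac{j\lambda_z}{6t}\right],\qquad n_m=\pm\theta\,m^2\Phi_z .
$$

Here $j=0,1,3$ for $\sigma,\sigma_T,\sigma_L$, and the lower sign applies only to $\sigma_L$. The LO density is $\sigma^0=\sigma[S]$.

The density of $h_{QQ}$ is $\sigma^0\Delta$. We label $\Gamma_Q=1,\gamma_5,\gamma_\mu,\gamma_\mu\gamma_5$ by $S,P,V,A$. Then

$$
\Delta_{S,P}=4C_{S,P}+6L+15,\qquad\Delta_{V_T,A_T}=4C_{V,A}+3,\qquad\Delta_{A_L}=4C_P+3 ,
$$

and the longitudinal vector part vanishes. With $v^2=1-4m^2/t$ and $\beta=(1-v)/(1+v)$, the known functions are [15,16]

$$
\begin{aligned}
C_S&=\frac{\cal A}v-\frac{3+34v^2-13v^4}{16v^3}\ln\beta+\frac{3(7v^2-1)}{8v^2},\\
C_P&=\frac{\cal A}v-\frac{19+2v^2+3v^4}{16v}\ln\beta+\frac{3(7-v^2)}8,\\
C_V&=\frac{\cal A}v-\frac{33+22v^2-7v^4}{8v(3-v^2)}\ln\beta+\frac{3(5-3v^2)}{4(3-v^2)},\\
C_A&=\frac{\cal A}v-\frac{21+59v^2+19v^4-3v^6}{32v^3}\ln\beta+\frac{3(v^4+10v^2-7)}{16v^2},\\
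{\cal A}&=(1+v^2)\Big[{\rm Li}_2(\beta^2)+2{\rm Li}_2(\beta)-\ln\beta\,\ln\frac{(1+v)^3}{8v^2}\Big]+3v\ln\frac{1-v^2}{4v}-v\ln v .
\end{aligned}
$$

### • The perturbative term

Set $\sigma=\sigma^0(1+ac_d\Delta)+4ac_x\,\sigma[W+U]$ and $\lambda=\lambda(s,t,t')$. To first order in $a$,

$$
\rho_{PT}(s)=N\int_{4m^2}^sdt\int_0^{(\sqrt s-\sqrt t)^2}dt'\,\frac{\sqrt\lambda}{16\pi^2s}\,\sigma_l(t')\,R .
$$

The factor $R$ is given in Table 4. For an antidiquark of spin 0 or 1, respectively,

$$
\sigma_l=\frac{t'}{32\pi^2}\Big[1+ac_d\Big(6\ln\frac{\mu^2}{t'}+24\Big)\Big],\qquad \sigma_l=\frac{t'}{48\pi^2}\,[1+6ac_d].
$$

### • The four-quark condensate

With the projection $\bar\sigma$ and the function $E$ of Table 4,

$$
\rho_6(s)=\zeta N\chi^2\left\{\overline{\sigma^0(1+ac_d\Delta)}+4ac_x\,\bar\sigma[W'+U']+ac_d\,E\right\}.
$$

$E$ is the density of $\delta'_l\cdot h[S]$. It follows from the moments

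$$
\int_0^\infty dr\,r^{2j+2n+1}\Big(-\frac1r\partial_r\Big)^nD_t\ \propto\ 2^{2j+n}\,t^{-j}\,\Gamma(j)\,\Gamma(j+n+1),\qquad r=|x|,
$$

where $n=0$ for scalars and $n=2$ for traceless tensors. A factor $\ln r^2$ acts on these moments as $\partial_j$. For scalars, multiplication by $\ell$ becomes

$$
(\Lambda\sigma)(s)=\sigma(s)\ln\frac{\mu^2}s-\int_0^1\frac{dz}{1-z}\,[(1+z)\sigma(zs)-2\sigma(s)].
$$

| Spins of $QQ$, $\bar q\bar q'$ | $R$ | $\bar\sigma$ | $E$ (with LO densities) |
|---|---|---|---|
| 0, 0 | $\sigma$ | $\sigma$ | $-(12\Lambda+6)\bar\sigma$ |
| 1, 0 | $\sigma_T+\frac{\lambda}{12st}\sigma_+$ | $\sigma_T$ | $-(12\Lambda+6)\bar\sigma+3\int_0^1\frac{dz}z(1-z^2)\sigma_+(zs)$ |
| 0, 1 | $\big(1+\frac\lambda{12st'}\big)\sigma$ | $\sigma$ | $-(6\Lambda+4)\bar\sigma+2\int_0^1dz\,z\,\sigma(zs)$ |
| 1, 1 | $3\sigma_T+\frac\lambda{4tt'}\sigma_+$ | $3\sigma_T-\sigma_L$ | $-(6\Lambda+3)\bar\sigma-3\sigma_+-6\int_0^1\frac{dz}z\sigma_+(zs)$ |

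*Table 4: Spin factors.*

### • Expansion near threshold

With $y=1-t/s$, the LO $t'$ integrals are

$$
\begin{aligned}
\int dt'\,t'\lambda^{1/2}&=\tfrac1{60}s^3y^5\,{}_2F_1(2,3;6;y),\\
\int dt'\,\lambda^{3/2}&=\tfrac1{10}s^4y^5\,{}_2F_1(1,3;6;y),\\
\int dt'\,t'\lambda^{3/2}&=\tfrac1{140}s^5y^7\,{}_2F_1(2,4;8;y).
\end{aligned}
$$

In the first integral, the logarithm $\ell$ of $\delta_l$ becomes $\ln(\mu^2/sy^2)+2H_5-y/2+\ldots$, where $H_p=\psi(p+1)+\gamma_E$.

In terms of the velocity $v$ of the heavy pair, $\sigma^0\propto v^{2p}$ and

$$
\frac{\sigma[W]}{\sigma^0}\simeq4+\tfrac43\pi^2+6H_p-6L_v+v^2(b_1L_v-b_2),
$$

$$
\Delta\simeq2\pi^2\Big(\frac1v+v\Big)+b_3+v^2\big(\tfrac{32}3L_v-b_4\big).
$$

| | $p$ | $b_1$ | $b_2$ | $b_3$ | $b_4$ |
|---|---|---|---|---|---|
| $S$ | 3/2 | 12.8 | 19.71 | $11+6L$ | 37.30 |
| $P$ | 1/2 | 16 | 19.49 | $3+6L$ | 34.10 |
| $V_T$ | 1/2 | 16 | 20.82 | $-13$ | 23.44 |
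| $A_T$ | 3/2 | 14.4 | 20.60 | $-5$ | 25.30 |
| $A_L$ | 1/2 | 16 | 23.49 | $-9$ | 34.10 |

The remaining integrals over $t$ and $z$ are Beta functions and their derivatives. They give Table 2.
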